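\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\bibpunct{(}{)}{;}{a}{,}{,}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\title{When Calibrated Forecasts Cannot Be Too Sharp:\\ A Characterisation of the Sharpness Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Density forecasts can be checked empirically for probabilistic and marginal calibration. The sharpness principle asserts that a calibrated forecaster is at least as spread out as the ideal forecaster. This paper gives a necessary and sufficient condition for the principle to hold under these two modes of calibration. The condition covers every smooth parametric forecast model and every regular proper scoring rule, and the data-generating distributions are unrestricted. Suppose that sharpness is measured by entropy and that the distribution functions of the model do not all pass through one point. Then the principle holds if and only if one fixed transformation of the predictand turns the model into a location-scale family. In that case the forecaster's excess entropy equals the Kullback-Leibler divergence from the ideal forecasts. Otherwise, finitely many exactly calibrated forecasts can be strictly sharper than the ideal ones. This happens whenever there are three or more identifiable parameters, and it happens for mixtures with the unconditional density. The largest possible violation is expressed in terms of the forecasts alone and is bounded explicitly for inflation fan charts.
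\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{Abbreviations: PIT, probability integral transform; FUF, finite unconditional forecaster; BOE, Bank of England.}}
{\bf Keywords}: {\small Calibration; Density forecasts; Entropy; Scoring rule; Sharpness principle}

\section{Introduction}
Central banks and weather services usually draw their density forecasts from a fixed family of distributions. The Bank of England (BOE) fan charts, for example, were built on the two-piece normal family \citep{bri}. The true conditional distributions are unknown and need not belong to the family. A user who is handed a narrow forecast therefore needs some assurance that its confidence is warranted.

Such assurance is usually sought in calibration. \cite{daw} and \cite{die} proposed examining the probability integral transforms (PITs) of the observations. \cite{gbr} called uniformity of the PITs {\em probabilistic calibration}, and agreement between the average forecast and the unconditional distribution {\em marginal calibration}. They recommended maximising sharpness subject to calibration and conjectured a {\em sharpness principle} in support. Its weak form says that a sufficiently calibrated forecaster is at least as spread out as the ideal forecaster. Its strong form says that the ideal forecaster is the only sharpest one.

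\cite{pal09} asserted the weak form for variance under probabilistic calibration alone, but later gave a counter example \citep{pal10}. \cite{mac} argued for measuring sharpness by entropy and for imposing both modes of calibration over a finite horizon. His Proposition~1 states that a forecaster calibrated in both modes is either ideal or always issues the unconditional distribution, which would settle the conjecture. However, its proof takes two equal sums of distribution functions to agree term by term, and the statement does not hold. Example~2.4(a) of \cite{gr}, with its location held fixed, is calibrated in both modes and is of neither type.

The known general theorems strengthen the hypothesis to {\em auto-calibration}, under which the forecast is the conditional distribution of the outcome given the forecast itself. The principle then holds for the measure of sharpness attached to any proper scoring rule \citep{bro,tsy,poh}. As the recent account by \cite{ryg} stresses, auto-calibration is extremely hard to check for real-valued outcomes. This leaves the question of when the two modes that are easy to check are enough.

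This paper answers the question for smooth parametric forecast models. The principle holds exactly when the score is a sum of a function of the PIT, a function of the outcome and a function of the forecast. For entropy, this condition singles out the transformed location-scale models. On them, the strong form holds as well, together with a score decomposition of the kind that \cite{pal09} asked for. The two forecasters in Machete's dichotomy turn out to be the two extremes of sharpness. Sufficiency of the condition is a short argument. The main work is necessity, which requires a finite, exactly calibrated counter example inside every other model.

Section~\ref{sec:qual} sets out the notions of forecast quality, and \S~\ref{sec:prin} presents the characterisation. Single and mixture models are examined in \S~\ref{sec:mod} and fan charts in \S~\ref{sec:app}. Section~\ref{sec:con} concludes. Appendices~\ref{app:con} and~\ref{app:main} prove the characterisation, and appendix~\ref{app:rest} proves the other propositions.

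\section{Probabilistic-Forecast Quality}
\label{sec:qual}
Let $I\subseteq\R$ be an open interval and let $\Theta\subseteq\R^d$ be open and connected. A family of distribution functions $\{F_\theta:\theta\in\Theta\}$ is a {\em smooth model} if $(\theta,x)\mapsto F_\theta(x)$ is $C^2$ on $\Theta\times I$, each density $f_\theta$ is positive on $I$, and $F_\theta(I)=(0,1)$. A point $x\in I$ is a {\em pin} if $F_\theta(x)$ does not depend on $\theta$. A model without pins is {\em unpinned}. Any model with a free location parameter is unpinned, whereas a volatility model with median zero has a pin at the origin.

\subsection{Scoring Rules}
A scoring rule assigns a loss $S(F,x)$ to the forecast $F$ when $x$ is observed. Its generalised entropy and its divergence are
\[
H_S(F)=\int S(F,x)\,\ud F(x),\qquad D_S(G,F)=\int S(F,x)\,\ud G(x)-H_S(G).
\]
The rule is proper if $D_S\ge0$ \citep{gra}. We call it {\em regular} on a smooth model if the following hold for every $\theta$.
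\begin{itemize}
\item[(R1)] $S(F_\theta,\cdot)$ is $F_\theta$-integrable, and $\partial_xS(F_\theta,x)$ exists and is continuous on $\Theta\times I$.
\item[(R2)] If the density of $G$ is at most a constant multiple of $f_\theta$, then $H_S(G)$ is finite and $D_S(G,F_\theta)\ge0$.
\item[(R3)] If $G^\varepsilon$ has density $f_\theta+\varepsilon\psi$, where $\psi$ is bounded, has compact support in $I$ and integrates to zero, then $D_S(G^\varepsilon,F_\theta)=o(\varepsilon)$ as $\varepsilon\to0$.
\end{itemize}

\subsection{Sharpness}
The usual measures of sharpness arise as $H_S$. The logarithmic rule, or Ignorance, $S(F,x)=-\log f(x)$, gives the entropy $H(f)=-\int f\log f$ and the Kullback-Leibler divergence $\KL(g\|f)$. It is regular when the entropies are finite, by which we mean $\int f_\theta|\log f_\theta|<\infty$. Indeed, $\KL(g\|f)\le\log C$ if $g\le Cf$, and $\KL(f+\varepsilon\psi\|f)\le\varepsilon^2\int\psi^2/f$.

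Write $m_F$ for the mean of $F$. The squared error $S(F,x)=(x-m_F)^2$ gives $H_S(F)=\var(F)$ and $D_S(G,F)=(m_G-m_F)^2$. It is regular when the variances are finite and the mean is continuous in $\theta$. These respective conditions are assumed whenever we speak of entropy or variance. The continuous ranked probability score is also regular when the means are finite, since it has $\partial_xS=2F-1$ and $D_S=\int(F-G)^2$.

\subsection{Calibration}
Let $F_1,\ldots,F_T$ be the issued forecasts and $G_1,\ldots,G_T$ the ideal ones. The $F_t=F_{\theta_t}$ belong to the model, while the $G_t$ are arbitrary distribution functions. Write $\av{\cdot}$ for the average over $t=1,\ldots,T$. Probabilistic calibration and finite marginal calibration are, respectively,
\begin{align}
\av{G_t\{F_t^{-1}(p)\}}&=p,\qquad p\in(0,1),\label{eq:pc}\\
\av{G_t(x)}&=\av{F_t(x)},\qquad x\in\R.\label{eq:mc}
\end{align}
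We say that the forecaster is {\em calibrated} when both hold. These are the hypotheses of \cite{mac}, who calls the forecaster issuing $\bar G=\av{G_t}$ at all times the {\em finite unconditional forecaster} (FUF).

Under (\ref{eq:pc}), the non-decreasing functions $G_t\circ F_t^{-1}$ sum to $Tp$. Each of them is therefore $T$-Lipschitz, with limits $0$ and $1$ at the ends of $(0,1)$. Hence $G_t$ has a density, and
\begin{equation}
g_t\le Tf_t.\label{eq:dom}
\end{equation}
In particular, $H_S(G_t)$ and $D_S(G_t,F_t)$ are finite for a regular rule.

\section{The Sharpness Principle and the Forecast Model}
\label{sec:prin}
We say that a model {\em obeys the sharpness principle} for $S$ if
\begin{equation}
\av{H_S(F_t)}\ge\av{H_S(G_t)}\label{eq:sp}
\end{equation}
for every finite $T$, all forecasts $F_1,\ldots,F_T$ from the model and all ideal forecasts relative to which they are calibrated.

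\subsection{A Counter Example}
Even Gaussian forecasts can violate (\ref{eq:sp}). Let $F_t=N(t,t^2)$ for $t=1,2,3$. Take a smooth, compactly supported $\nu$ with $\int\nu=0$ and $\int x\nu(x)\ud x=1$, and put $\nu_k(x)=\nu(x/k)/k$. For small $\varepsilon>0$, let
\[
g_1=f_1+\varepsilon(\nu_2-\nu_3),\quad g_2=f_2+\varepsilon(\nu_6-\nu_2),\quad g_3=f_3+\varepsilon(\nu_3-\nu_6).
\]
The perturbations sum to zero, which gives (\ref{eq:mc}). The PIT at time $t$ is $\Phi(x/t-1)$, where $\Phi$ is the standard normal distribution function. In the variable $x/t$, the perturbations are $\varepsilon$ times $\nu_2-\nu_3$, $\nu_3-\nu_1$ and $\nu_1-\nu_2$. These also sum to zero, which gives (\ref{eq:pc}).

The means move by $-\varepsilon$, $4\varepsilon$ and $-3\varepsilon$, while the sum of the second moments is unchanged. Thus
\[
\sum_t\var(G_t)-\sum_t\var(F_t)=4\varepsilon-26\varepsilon^2>0.
\]
This calibrated forecaster is neither ideal nor the FUF, and variance rates it as sharper than the ideal forecaster. We shall see that entropy never does so for calibrated Gaussian forecasts, although it does for many other models.

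\subsection{Calibration Theorem}
A model is a {\em transformed location-scale model} if
\begin{equation}
F_\theta(x)=\Psi\left\{\frac{\Lambda(x)-\mu(\theta)}{\sigma(\theta)}\right\},\qquad\sigma(\theta)>0,\label{eq:tls}
\end{equation}
where $\Lambda:I\to\R$ and $\Psi:\R\to(0,1)$ are increasing $C^1$ diffeomorphisms that do not depend on $\theta$. Models of this kind are familiar from regression in the tradition of \cite{box}.

\begin{proposition}
\label{prop:ent}
For a smooth unpinned model, the following are equivalent.
\begin{itemize}
\item[(a)] The model obeys the sharpness principle for entropy.
\item[(b)] Every calibrated forecaster using the model satisfies
\begin{equation}
\av{H(f_t)}=\av{H(g_t)}+\av{\KL(g_t\|f_t)}.\label{eq:id}
\end{equation}
\item[(c)] The model is a transformed location-scale model.
\end{itemize}
If these hold, then every calibrated forecaster using the model satisfies
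\begin{equation}
\av{H(g_t)}\le\av{H(f_t)}\le H(\bar g),\qquad\bar g=\av{g_t}.\label{eq:sand}
\end{equation}
The first inequality is an equality only for the ideal forecaster, and the second only for the FUF.

If they fail, the model contains forecasts $F_1,\ldots,F_T$ with the following property. For every $\delta>0$, there are ideal densities with $|g_t/f_t-1|\le\delta$ relative to which the forecasts are calibrated and $\av{H(f_t)}<\av{H(g_t)}$.
\end{proposition}

The right hand side of (\ref{eq:id}) is the expected Ignorance. Consider several calibrated forecasters of the same process, each using a model of the form (\ref{eq:tls}), possibly with different $\Psi$ and $\Lambda$. Ranking them by entropy is then the same as ranking them by divergence from the ideal forecasts, however badly their models are mis-specified. This is the strong form of the principle. Moreover, $H(\bar g)-\av{H(f_t)}$ is exactly the gain in expected Ignorance over the FUF. This supports Machete's reading of sharpness relative to the unconditional distribution as early warning.

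The condition is also restrictive.

\begin{corollary}
\label{cor:three}
A smooth unpinned model violates the sharpness principle for entropy if two distinct distribution functions in it agree at two points of $I$. In particular, it does so whenever $d\ge3$ and $\theta\mapsto F_\theta$ is injective.
\end{corollary}

To see this, note that under (\ref{eq:tls}) the values $F_\theta(x_1)$ and $F_\theta(x_2)$ at two distinct points determine $\mu$ and $\sigma$. When $d\ge3$, the continuous map $\theta\mapsto(F_\theta(x_1),F_\theta(x_2))$ cannot be injective, by invariance of domain.

Proposition~\ref{prop:ent} is deduced from the next result, which covers all regular rules and allows pins.

\begin{proposition}
\label{prop:gen}
For a regular scoring rule $S$ on a smooth model, the following are equivalent.
\begin{itemize}
\item[(a)] The model obeys the sharpness principle for $S$.
\item[(b)] Every calibrated forecaster using the model satisfies
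\[
\av{H_S(F_t)}=\av{H_S(G_t)}+\av{D_S(G_t,F_t)}.
\]
\item[(c)] There are Borel functions $a$ on $(0,1)$ and $b$ on $I$, and a function $c$ on $\Theta$, such that for every $\theta$ and almost every $x\in I$,
\begin{equation}
S(F_\theta,x)=a\{F_\theta(x)\}+b(x)+c(\theta).\label{eq:add}
\end{equation}
\end{itemize}
For an unpinned model, $a$ and $b$ can be taken to be $C^1$, with (\ref{eq:add}) holding for all $x$.
\end{proposition}

The proofs are given in appendices~\ref{app:con} and~\ref{app:main}. The difficulty lies in keeping $T$ finite. A perturbation of one ideal forecast can be hidden from the PITs by making the opposite perturbation at the same quantile levels of another. This leaves an error in the marginal distribution, which must be cancelled exactly using finitely many further forecasts. In the counter example above it cancels because dilations commute, but a general model offers no such relation. The proof uses an alternative for the group generated by the maps $F_\eta^{-1}\circ F_\theta$. Away from pins, this group either acts by translations in a suitable coordinate or expands near every point. Fourier series handle the first case and a transfer operator handles the second.

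For variance, the condition is more restrictive still in the number of parameters it allows.

\begin{proposition}
\label{prop:var}
If a smooth unpinned model obeys the sharpness principle for variance, then either all its members have the same mean or no two distinct members do. A smooth model on $\R$ that is closed under translations obeys the principle for variance if and only if its members are translates of a single distribution.
\end{proposition}

Thus the variance form of the conjecture fails in every smooth model with free location and scale parameters. This gives a precise reason for preferring entropy.

\subsection{The Size of a Violation}
For given forecasts $F_1,\ldots,F_T$, define the largest possible overconfidence by
\[
\Delta=\sup\av{H(g_t)-H(f_t)}.
\]
The supremum is over all ideal forecasts satisfying (\ref{eq:pc}) and (\ref{eq:mc}). Taking $G_t=F_t$ shows that $\Delta\ge0$. The following application of maximum entropy duality \citep[cf.][]{csi} needs no parametric model.

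\begin{proposition}
\label{prop:dual}
Let $f_1,\ldots,f_T$ be positive continuous densities on $I$ with finite entropies. Then the supremum defining $\Delta$ is attained, and
\begin{equation}
\Delta=\inf\av{\KL(f_t\|q_t)}.\label{eq:dual}
\end{equation}
The infimum is over probability densities on $I$ of the form $q_t(x)=\exp[a\{F_t(x)\}+b(x)+c_t]$, with $a$ and $b$ Borel functions that do not depend on $t$.
\end{proposition}

Each choice of $a$ and $b$ therefore gives a bound on overconfidence that uses the forecasts alone. A bound obtained with $b=0$ needs only probabilistic calibration.

\section{Density-Forecast Models}
\label{sec:mod}
\subsection{Single Model}
The Gaussian and logistic families have the form (\ref{eq:tls}) with $\Lambda(x)=x$, as does the Student family with fixed degrees of freedom. The two-parameter log-normal, log-logistic and Weibull families have it with $\Lambda(x)=\log x$. All of them obey the principle for entropy. The next proposition shows what marginal calibration contributes. It also gives the exact range of validity, among smooth models, of the inequality in \cite{pal09}.

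\begin{proposition}
\label{prop:pc}
Consider a smooth model and impose probabilistic calibration only. Then (\ref{eq:sp}) always holds for entropy if and only if the members of the model differ only in location and scale. It always holds for variance if and only if they differ only in location. When it fails, it fails with $T=2$.
\end{proposition}

For log-normal or Weibull forecasts, then, uniform PITs do not rule out excessive sharpness in entropy, whereas uniform PITs together with marginal calibration do.

\subsection{Mixture Model}
\cite{hal}, \cite{bs} and \cite{mac} combine a conditional forecast with the unconditional density $\rho_u$. In the simplest version, the conditional forecast has a fixed shape $\rho$ and a varying location, so that
\begin{equation}
f_\theta(x)=\alpha\rho(x-\theta)+(1-\alpha)\rho_u(x),\qquad\theta\in\R.\label{eq:mix}
\end{equation}

\begin{proposition}
\label{prop:mix}
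Let $\rho$ and $\rho_u$ be positive $C^1$ densities on $\R$ with finite entropies, and fix $\alpha\in(0,1]$. The model (\ref{eq:mix}) obeys the sharpness principle for entropy if and only if $\alpha=1$.
\end{proposition}

The failure passes to every class of forecasts containing (\ref{eq:mix}), including Gaussian-dressed ensembles mixed with $\rho_u$. Mixing may well improve the score, but calibration no longer certifies the sharpness of the result.

One can shrink towards the unconditional distribution $F_u$ without losing the guarantee. The normal quantile transform \citep[see][]{kel} gives the model
\[
F_t(x)=\Phi\left[\frac{\Phi^{-1}\{F_u(x)\}-\mu_t}{\sigma_t}\right],
\]
which has the form (\ref{eq:tls}) and equals $F_u$ at $(\mu_t,\sigma_t)=(0,1)$. Shrinking the parameters towards that point keeps the forecasts in the model. Hence (\ref{eq:id}) applies whenever the resulting forecasts are calibrated and have finite entropies.

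\section{Applications}
\label{sec:app}
The BOE inflation forecasts studied by \cite{mac} are two-piece normal densities,
\begin{equation}
f(x)=\frac{2}{\sigma_1+\sigma_2}\,\Phi'\!\left(\frac{x-\mu}{\sigma_i}\right),\qquad i=1\mbox{ if }x<\mu,\quad i=2\mbox{ if }x\ge\mu.\label{eq:tpn}
\end{equation}
When the ratio $\sigma_2/\sigma_1$ is fixed, this is a location-scale family, and (\ref{eq:id}) follows from probabilistic calibration alone. Letting the skew vary removes the guarantee, but the loss is at most of second order in the skew.

\begin{proposition}
\label{prop:boe}
The model (\ref{eq:tpn}) violates the sharpness principle for entropy on every non-empty open set of parameters $(\mu,\sigma_1,\sigma_2)$. Nevertheless, every probabilistically calibrated forecaster using it satisfies
\[
\av{H(g_t)}-\av{H(f_t)}\le\frac18\av{\log^2(\sigma_{2,t}/\sigma_{1,t})}.
\]
\end{proposition}

For instance, suppose that neither scale parameter of a fan chart ever exceeds the other by more than fifty per cent. Then uniform PITs limit the overconfidence to $\log^2(1.5)/8<0.021$ nats per forecast, whatever the true dynamics of inflation. This statement concerns the forecast family and makes no claim about the calibration of the BOE's historical record.

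\section{Discussion and Conclusions}
\label{sec:con}
This paper determined the smooth forecast models on which probabilistic and marginal calibration imply the sharpness principle. For entropy and unpinned models, they are the transformed location-scale models. For every regular rule, the weak form of the principle already forces an exact identity between sharpness and expected score. Outside these models, arbitrarily small mis-specification can make exactly calibrated forecasts too sharp.

In practice, calibration holds only approximately. Let $\Pi(p)$ denote the left hand side of (\ref{eq:pc}) and let $\bar F=\av{F_t}$. If the $G_t$ have densities on $I$ and the integrals below are separately finite, then (\ref{eq:add}) gives
\[
\av{\int S(F_t,x)\,\ud G_t(x)}-\av{H_S(F_t)}=\int_0^1a(p)\,\{\ud\Pi(p)-\ud p\}+\int_Ib\,\ud(\bar G-\bar F).
\]
The gap between sharpness and expected score is then determined by the PIT distribution and the marginal distributions.

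Some questions remain. The proof of necessity gives a finite $T$ but no bound on it. Exceedance calibration, the third mode of \cite{gbr}, has not been imposed, since it lacks an empirical check. Multivariate forecasts have not been treated.

\appendix
\numberwithin{equation}{section}

\section{Construction of Calibrated Perturbations}
\label{app:con}
Fix a smooth model and a regular rule. Let $\mathcal B$ be the space of bounded measurable functions with compact support in $I$, identified when equal almost everywhere. For an increasing $C^1$ diffeomorphism $\gamma$, put $\gamma_*\nu=(\nu/\gamma')\circ\gamma^{-1}$. This is the density of the image of $\nu(x)\ud x$ under $\gamma$, so that $\int w\,\gamma_*\nu=\int(w\circ\gamma)\nu$.

Let $\mathcal P$ be the vector space of families $\psi=(\psi_\theta)_{\theta\in\Theta}$ in $\mathcal B$ that have finitely many non-zero members and satisfy $\sum_\theta(F_\theta)_*\psi_\theta=0$. Call $\psi\in\mathcal P$ {\em balanced} if $\sum_\theta\psi_\theta=0$ and $\int\psi_\theta=0$ for every $\theta$. Define
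\[
\ell(\psi)=\sum_\theta\int S(F_\theta,x)\psi_\theta(x)\,\ud x.
\]

\begin{lemma}
\label{lem:pert}
If some balanced $\psi$ has $\ell(\psi)\ne0$, then (\ref{eq:sp}) fails for a fixed finite sequence of forecasts, with ratios $g_t/f_t$ that are uniformly as close to $1$ as desired.
\end{lemma}
\begin{proof}
Let $\theta_1,\ldots,\theta_T$ index the non-zero members of $\psi$, and put $g_t=f_t+\varepsilon\psi_{\theta_t}$. Each $f_t$ is bounded away from zero on compact subsets of $I$. Hence $g_t$ is a density for small $|\varepsilon|$, and $g_t/f_t\to1$ uniformly as $\varepsilon\to0$. Membership of $\mathcal P$ gives (\ref{eq:pc}), and balance gives (\ref{eq:mc}). By (R3),
\[
\sum_t\{H_S(G_t)-H_S(F_t)\}=\varepsilon\ell(\psi)-\sum_tD_S(G_t,F_t)=\varepsilon\ell(\psi)+o(\varepsilon).
\]
This is positive for small $\varepsilon$ having the sign of $\ell(\psi)$.
\end{proof}

Let $\Gamma$ be the group generated by the maps $F_\eta^{-1}\circ F_\theta$ with $\eta,\theta\in\Theta$. Its elements are increasing $C^2$ diffeomorphisms of $I$.

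\begin{lemma}
\label{lem:coc}
Suppose that $\ell$ vanishes on all balanced families. Then there are a function $c$ on $\Theta$, a linear functional $\beta$ on $\mathcal B$ and $C^1$ functions $\omega_\gamma$ on $I$, for $\gamma\in\Gamma$, such that
\begin{align}
\beta(\nu-\gamma_*\nu)&=\int\omega_\gamma\nu,\qquad\nu\in\mathcal B,\label{eq:beta}\\
\omega_{\gamma\circ\tilde\gamma}&=\omega_{\tilde\gamma}+\omega_\gamma\circ\tilde\gamma.\label{eq:coc}
\end{align}
For a generator $h=F_\eta^{-1}\circ F_\theta$,
\begin{equation}
\omega_h(x)=S(F_\theta,x)-c(\theta)-S\{F_\eta,h(x)\}+c(\eta).\label{eq:omh}
\end{equation}
\end{lemma}
\begin{proof}
The balanced families form the kernel of the linear map $\psi\mapsto((\int\psi_\theta)_\theta,\sum_\theta\psi_\theta)$ on $\mathcal P$, so $\ell$ factors through this map. Extending the factor linearly to the whole target space gives $c$ and $\beta$ with
\[
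\ell(\psi)=\sum_\theta c(\theta)\int\psi_\theta+\beta\Big(\sum_\theta\psi_\theta\Big),\qquad\psi\in\mathcal P.
\]
For $\theta\neq\eta$, the family with $\psi_\theta=\nu$, $\psi_\eta=-h_*\nu$ and all other members zero lies in $\mathcal P$. This proves (\ref{eq:beta}) for generators, with $\omega_h$ given by (\ref{eq:omh}). The case $\theta=\eta$ is trivial.

The set of generators is closed under inversion, and
\[
\nu-(\gamma\circ\tilde\gamma)_*\nu=(\nu-\tilde\gamma_*\nu)+\{\tilde\gamma_*\nu-\gamma_*(\tilde\gamma_*\nu)\}.
\]
Induction therefore gives a $C^1$ function satisfying (\ref{eq:beta}) for every $\gamma$. A continuous $\omega_\gamma$ is uniquely determined by (\ref{eq:beta}), so the last display also yields (\ref{eq:coc}).
\end{proof}

The extension in this proof is purely algebraic. At this stage, no continuity of $\beta$ or measurability of $c$ is known.

Let $N$ be the set of pins, which is closed in $I$. Every element of $\Gamma$ fixes $N$ pointwise and hence preserves each component $J$ of $I\setminus N$. Given $x_0\in J$, the function $\theta\mapsto F_\theta(x_0)$ is not constant on the connected open set $\Theta$. It therefore has a positive derivative at some $\eta$ in some direction $v$. For small $|z|$, define
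\begin{equation}
h_z=F_\eta^{-1}\circ F_{\eta+zv}.\label{eq:hz}
\end{equation}
Then $h_0$ is the identity, $h_z(x)$ is $C^2$ in $(z,x)$, and $\partial_zh_z(x)>0$ near $(0,x_0)$. In the setting of Lemma~\ref{lem:coc}, $\omega'_{h_z}(x)$ is continuous in $(z,x)$, by (\ref{eq:omh}) and (R1).

The points $h_z(x_0)$ fill a neighbourhood of $x_0$, so every orbit of $\Gamma$ in $J$ is open. Since $J$ is connected, {\em $\Gamma$ acts transitively on $J$}.

\section{Proofs of Propositions~\ref{prop:ent} and~\ref{prop:gen}}
\label{app:main}
The central step is the following lemma.

\begin{lemma}
\label{lem:cob}
In the setting of Lemma~\ref{lem:coc}, each component $J$ of $I\setminus N$ carries a $C^1$ function $b$ such that $\omega_\gamma=b-b\circ\gamma$ on $J$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
{\bf Case 1: some element of $\Gamma$ has a fixed point in $J$ at which its derivative is not $1$.}

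{\em Expansion.} Let $x,y\in J$. By transitivity, we may send $x$ to the fixed point, apply any integer power of that element, and then send the fixed point to $y$. Hence some $\gamma\in\Gamma$ has $\gamma(x)=y$ and $\gamma'(x)>2$.

Let $K\subset J$ be a non-degenerate compact interval, and take $y$ to be its midpoint. By compactness, there are open intervals $O_1,\ldots,O_n\subset J$ covering $K$ and elements $\gamma_1,\ldots,\gamma_n\in\Gamma$ such that
\[
\gamma_j'\ge2\mbox{ on }O_j,\qquad\gamma_j(O_j)\subset K.
\]
Choose smooth functions $\chi_j\ge0$, with compact support in $O_j$, whose sum is $1$ on $K$.

{\em Continuity of $\beta$.} Let $E_K$ be the Banach space of absolutely continuous functions on $I$ that vanish outside $K$, with norm $\|\nu\|=\int|\nu'|$. Define an operator on $E_K$ by
\[
L\nu=\sum_{j=1}^n(\gamma_j)_*(\chi_j\nu).
\]
A change of variables shows that $\int|(\gamma_*u)'|=\int|(u/\gamma')'|$. We obtain an inequality of the type introduced by \cite{ly}:
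\[
\|L\nu\|\le\sum_j\int\frac{\chi_j}{\gamma_j'}|\nu'|+\sum_j\int\left|\left(\frac{\chi_j}{\gamma_j'}\right)'\right||\nu|\le\frac12\|\nu\|+C\int|\nu|.
\]
Consequently, for $0\le s\le1$,
\begin{equation}
\|\nu\|\le2\|(1-sL)\nu\|+2C\int|\nu|.\label{eq:apr}
\end{equation}

The inclusion of $E_K$ in $L^1(K)$ is compact, by Helly's selection theorem. By (\ref{eq:apr}), every bounded sequence in $E_K$ whose image under $1-sL$ converges therefore has a convergent subsequence. This is the standard criterion for $1-sL$ to have closed range and finite-dimensional kernel. The index of such operators is locally constant in the operator norm \citep[Theorem~IV.5.17]{kat}, and it is zero at $s=0$. Hence the range $R$ of $1-L$ is closed and has finite codimension.

Since $\nu=\sum_j\chi_j\nu$, equation (\ref{eq:beta}) gives
\[
|\beta\{(1-L)\nu\}|=\Big|\sum_j\int\omega_{\gamma_j}\chi_j\nu\Big|\le C'\|\nu\|.
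\]
By the open mapping theorem, every $w\in R$ equals $(1-L)\nu$ for some $\nu$ with $\|\nu\|\le C''\|w\|$. Thus $\beta$ is continuous on $R$. A linear functional that is continuous on a closed subspace of finite codimension is continuous. So $\beta$ is continuous on $E_K$, for every $K$.

{\em Representation of $\beta$.} Fix $x_0\in J$ and take $h_z$ from (\ref{eq:hz}). Choose $z_0>0$ and an open interval $O\ni x_0$, relatively compact in $J$, such that $\partial_zh_z(x)>0$ on $[-z_0,z_0]\times O$. Choose $K$ to contain all the corresponding points $h_z(x)$.

For $\nu\in C^1_c(O)$, the map $z\mapsto(h_z)_*\nu$ is continuous into $E_K$. By (\ref{eq:beta}), $\int\omega_{h_z}\nu$ is then continuous in $z$. Taking $\int\nu=1$ and using the joint continuity of $\omega'_{h_z}(x)$, we see that $\omega_{h_z}(x)$ is itself jointly continuous.

Let $Z$ have a smooth density $k$ with compact support in $(-z_0,z_0)$. Then $\bar\omega=\int k(z)\omega_{h_z}\ud z$ is $C^1$. For $x\in O$, let $p_x$ be the density of $h_Z(x)$. It is given by
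\[
p_x\{h_z(x)\}=k(z)/\partial_zh_z(x),\qquad|z|<z_0,
\]
and is zero elsewhere. The map $(x,z)\mapsto(x,h_z(x))$ is a $C^2$ diffeomorphism of $O\times(-z_0,z_0)$ onto its image. So $p_x(y)$ is $C^1$ in $(x,y)$, and $x\mapsto p_x$ is continuous into $E_K$.

For $\nu\in C_c^1(O)$, we have the following equality of $E_K$-valued Riemann integrals:
\[
\int k(z)\,(h_z)_*\nu\,\ud z=\int\nu(x)\,p_x\,\ud x.
\]
Indeed, integrating either side against a continuous function $w$ gives $\iint w\{h_z(x)\}k(z)\nu(x)\,\ud z\,\ud x$. Now average (\ref{eq:beta}) over $\gamma=h_Z$ and use the continuity of $\beta$. This gives
\begin{equation}
\beta(\nu)=\int b\nu,\qquad b(x)=\beta(p_x)+\bar\omega(x),\label{eq:rep}
\end{equation}
where $b$ is continuous on $O$.

The functions obtained from different $x_0$ represent the same functional, so they agree on overlaps. By a partition of unity, a single continuous $b$ on $J$ satisfies $\beta(\nu)=\int b\nu$ for all $\nu\in C_c^1(J)$. In particular, $\beta(p_x)=\int b(y)p_x(y)\ud y$, which is $C^1$ in $x$. Hence $b$ is $C^1$, by (\ref{eq:rep}). Finally, $\gamma_*$ preserves $C_c^1(J)$, so (\ref{eq:beta}) becomes $\int(b-b\circ\gamma)\nu=\int\omega_\gamma\nu$ for all $\nu\in C_c^1(J)$. This settles Case~1.

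\medskip
{\bf Case 2: $\gamma'(x)=1$ whenever $\gamma\in\Gamma$ fixes a point $x\in J$.}

{\em Reduction to translations.} Fix $x_1\in J$ and set $\lambda\{\gamma(x_1)\}=1/\gamma'(x_1)$. By transitivity and the hypothesis of this case, $\lambda$ is a well-defined positive function on $J$. The chain rule gives
\[
\lambda\{\gamma(x)\}\gamma'(x)=\lambda(x).
\]
Taking $\gamma=h_z$ and $x=x_0$, as in (\ref{eq:hz}), shows that $\lambda$ is continuous at any given $x_0$.

Let $\Lambda$ be a primitive of $\lambda$. Then $\Lambda\circ\gamma-\Lambda$ is constant on $J$ for each $\gamma$. These constants form a subgroup of $\R$. By transitivity, the subgroup contains an interval, so it is all of $\R$ and $\Lambda(J)=\R$.

We now use $\Lambda$ as the coordinate on $J$, transporting $\nu$ as a density and $\omega_\gamma$ as a function. Then $J=\R$ and $\Gamma$ acts on it as the group of all translations. By (\ref{eq:beta}), the restriction of $\omega_\gamma$ to $J$ depends only on the amount $s$ of the translation. Denote it by $\omega_s$.

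{\em Solution up to constants.} Equation (\ref{eq:coc}) reads $\omega_{y+s}(x)=\omega_y(x)+\omega_s(x+y)$. Differentiate at $x=0$ and put $B(y)=-\omega_y'(0)$ to obtain
\[
\omega_s'(y)=B(y)-B(y+s).
\]
In particular, $B\{h_z(x_0)\}=B(x_0)-\omega'_{h_z}(x_0)$, so $B$ is continuous. Let $b_0$ be a primitive of $B$. Then
\[
\omega_s(x)=b_0(x)-b_0(x+s)+\kappa(s)
\]
for some constants $\kappa(s)$. The functional $\beta_0(\nu)=\beta(\nu)-\int b_0\nu$ therefore satisfies
\begin{equation}
\beta_0\{\nu-\nu(\cdot-s)\}=\kappa(s)\int\nu.\label{eq:kap}
\end{equation}

{\em Linearity of $\kappa$.} We use a fact due to \cite{mei}: every $\varphi\in C_c^\infty(\R)$ with $\int\varphi=0$ can be written as
\begin{equation}
\varphi=\{u_1-u_1(\cdot-\sqrt2)\}+\{u_2-u_2(\cdot-1)\},\qquad u_1,u_2\in C_c^\infty(\R).\label{eq:mei}
\end{equation}
For completeness, here is a proof. The periodisation $P\varphi=\sum_{n\in\mathbb Z}\varphi(\cdot+n)$ is smooth and has mean zero. For $n\ne0$, the quantity $|n|\,|1-\exp(-2\pi in\sqrt2)|$ is bounded away from zero. Division of Fourier coefficients thus gives a smooth $1$-periodic $w$ with $w-w(\cdot-\sqrt2)=P\varphi$. Take $\chi\in C_c^\infty(\R)$ with $P\chi=1$ and put $u_1=\chi w$. Then $\varphi_1=\varphi-u_1+u_1(\cdot-\sqrt2)$ has $P\varphi_1=0$. Hence $u_2=\sum_{n\ge0}\varphi_1(\cdot-n)$ has compact support, and it satisfies (\ref{eq:mei}).

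Differentiate (\ref{eq:mei}) and apply (\ref{eq:kap}), noting that $\int u_i'=0$. This shows that $\beta_0(\varphi')=0$ whenever $\int\varphi=0$. So there is a constant $\kappa_0$ with $\beta_0(\varphi')=\kappa_0\int\varphi$ for all $\varphi\in C_c^\infty(\R)$.

Now take $\nu\in C_c^\infty(\R)$ with $\int\nu=1$, and put $\varphi(x)=\int_{x-s}^x\nu$. Then $\varphi'=\nu-\nu(\cdot-s)$ and $\int\varphi=s$, so $\kappa(s)=\kappa_0s$. The function $b(x)=b_0(x)-\kappa_0x$, transported back to the original coordinate, has the required property.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:gen}:} Statement (b) implies (a), by (R2) and (\ref{eq:dom}).

Assume (a). By Lemma~\ref{lem:pert}, $\ell$ vanishes on balanced families, so Lemmas~\ref{lem:coc} and~\ref{lem:cob} apply. Define $b$ on each component of $I\setminus N$ by Lemma~\ref{lem:cob}, and put $b=0$ on $N$. If $\nu\in\mathcal B$ vanishes outside $N$, then $\gamma_*\nu=\nu$, because $\gamma$ fixes $N$ pointwise. By (\ref{eq:beta}), $\omega_\gamma=0$ almost everywhere on $N$. Thus $\omega_\gamma=b-b\circ\gamma$ almost everywhere on $I$. Fix $\eta$ and define
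\[
a(p)=S\{F_\eta,F_\eta^{-1}(p)\}-b\{F_\eta^{-1}(p)\}-c(\eta).
\]
With $h=F_\eta^{-1}\circ F_\theta$, the identity $\omega_h=b-b\circ h$ and (\ref{eq:omh}) give (\ref{eq:add}). If $N$ is empty, then $a$ and $b$ are $C^1$ and there are no exceptional points.

Assume (c). The argument for (b) is the equaliser argument of maximum entropy theory \citep[see][]{gd}. Let $\tau$ be uniform on $\{1,\ldots,T\}$. Given $\tau=t$, let $X\sim F_t$ and $Y\sim G_t$, and put $U=F_\tau(X)$ and $V=F_\tau(Y)$. By (\ref{eq:pc}), $U$ and $V$ have the same law. By (\ref{eq:mc}), so do $X$ and $Y$. The sums $a(U)+b(X)$ and $a(V)+b(Y)$ are integrable, by (R1), (\ref{eq:add}) and (\ref{eq:dom}).

Their individual terms need not be integrable, but the expectation of a sum of two variables depends only on the marginals \citep{sim}. To see this here, let $a_n$ and $b_n$ be $a$ and $b$ clipped to $[-n,n]$. Then
\[
\mathbb E[a_n(U)+b_n(X)]=\mathbb E[a_n(V)+b_n(Y)].
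\]
Clipping is odd and $1$-Lipschitz, so $|a_n(p)+b_n(x)|\le|a(p)+b(x)|$. Dominated convergence therefore removes the subscript $n$. Adding $\av{c(\theta_t)}$ to both sides gives $\av{H_S(F_t)}=\av{\int S(F_t,x)\ud G_t(x)}$, which is (b). If $b=0$, only (\ref{eq:pc}) has been used.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:ent}:} Under (\ref{eq:tls}),
\[
-\log f_\theta(x)=-\log\Psi'[\Psi^{-1}\{F_\theta(x)\}]-\log\Lambda'(x)+\log\sigma(\theta),
\]
which has the form (\ref{eq:add}). Conversely, suppose that $-\log f_\theta=a\circ F_\theta+b+c(\theta)$, with $a$ and $b$ continuous. Let $Q$ be a primitive of $e^a$, let $\Lambda$ be a primitive of $e^{-b}$, and put $\sigma=e^c$. Then $(Q\circ F_\theta)'=\Lambda'/\sigma(\theta)$, so that for some $\mu(\theta)$,
\[
Q\{F_\theta(x)\}=\{\Lambda(x)-\mu(\theta)\}/\sigma(\theta).
\]
Each of the affine maps on the right carries the range of $\Lambda$ onto the range of $Q$. There are three possibilities.
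\begin{itemize}
\item The ranges are bounded. Then the affine map is unique, so $F_\theta$ does not depend on $\theta$. This is impossible in an unpinned model.
\item The ranges are $\R$. Then (\ref{eq:tls}) holds with $\Psi=Q^{-1}$.
\item The ranges are half-lines. Choose the primitives so that both finite endpoints are $0$, which forces $\mu=0$. Applying $\log y$ or $-\log(-y)$ to both sides then gives (\ref{eq:tls}) with unit scale.
\end{itemize}
The equivalences now follow from Proposition~\ref{prop:gen}.

The first inequality in (\ref{eq:sand}), with its case of equality, follows from (\ref{eq:id}). By (\ref{eq:mc}), $\bar g=\av{f_t}$, so $H(\bar g)-\av{H(f_t)}=\av{\KL(f_t\|\bar g)}$. This gives the second inequality and its case of equality.

Finally, (c) was derived using only the vanishing of $\ell$ on balanced families. If (c) fails, Lemma~\ref{lem:pert} therefore applies and gives the last assertion.\qed

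\section{Proofs of Propositions~\ref{prop:var} to~\ref{prop:boe}}
\label{app:rest}
{\bf Proof of Proposition~\ref{prop:var}:} Write $m_\theta$ for the mean of $F_\theta$. By Proposition~\ref{prop:gen},
\begin{equation}
(x-m_\theta)^2=a\{F_\theta(x)\}+b(x)+c(\theta),\label{eq:varadd}
\end{equation}
where $a$ and $b$ are $C^1$. Suppose that $m_\theta=m_\eta$ but $F_\theta\ne F_\eta$. Since $\int(F_\theta-F_\eta)=0$, the increasing homeomorphism $r=F_\theta\circ F_\eta^{-1}$ of $(0,1)$ has a fixed point. By (\ref{eq:varadd}), $a\circ r-a$ is constant, and the fixed point shows that the constant is zero.

Let $O$ be a component of $\{p:r(p)\ne p\}$. At least one of its endpoints, say $p_0$, lies in $(0,1)$. Under iteration of either $r$ or $r^{-1}$, every point of $O$ tends to $p_0$. By continuity, $a=a(p_0)$ on $O$.

Differentiating (\ref{eq:varadd}) now gives $m_\xi=x-b'(x)/2$ whenever $F_\xi(x)\in O$. For each $\xi\in\Theta$ there is such an $x$, and the same $x$ serves for all nearby parameters. The mean is therefore locally constant, and hence constant on $\Theta$. This proves the first assertion.

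A model closed under translations is unpinned and has a non-constant mean. If it obeys the principle, each member must equal the translate of a fixed $F_\eta$ that has the same mean. Conversely, if $F_\theta=F(\cdot-m_\theta)$, then (\ref{eq:varadd}) holds with $a=(F^{-1})^2$ and $b=c=0$.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:dual}:} Let the $q_t$ have the stated form, with every $\KL(f_t\|q_t)$ finite. Then $\log q_t$ is $F_t$-integrable. For calibrated $g_t$, the clipping argument of appendix~\ref{app:main} gives $\av{\int g_t\log q_t}=\av{\int f_t\log q_t}$. Hence
\begin{equation}
\av{H(g_t)}\le-\av{\int g_t\log q_t}=\av{H(f_t)}+\av{\KL(f_t\|q_t)}.\label{eq:weak}
\end{equation}
So $\Delta$ is at most the infimum. When $b=0$, (\ref{eq:weak}) needs only (\ref{eq:pc}).

For the converse, put $\bar f=\av{f_t}$. For $g\in L^1(I)^T$, let $M(g)=\av{\KL(g_t\|\bar f)}$ if every $g_t$ is a probability density, and let $M(g)=\infty$ otherwise. Define the bounded linear map
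\[
Ag=(\av{(F_t)_*g_t},\av{g_t})\in L^1(0,1)\times L^1(I).
\]
Calibration means $Ag=Af$, and in that case $\av{H(g_t)}=H(\bar f)-M(g)$. With $v(y)=\inf\{M(g):Ag=y\}$, we therefore have $\Delta=M(f)-v(Af)$.

The sublevel sets of $M$ are convex, and they are closed by Fatou's lemma. On each of them, the ratios $g_t/\bar f$ are uniformly integrable with respect to $\bar f(x)\ud x$. By the Dunford-Pettis theorem, these sets are weakly compact. It follows that finite values of $v$ are attained and that the sublevel sets of $v$ are weakly compact. Thus $v$ is convex and lower semicontinuous, and by the Fenchel-Moreau theorem it equals its biconjugate.

For bounded $a$ and $b$, put $u_t=a\circ F_t+b$ and $q_t=e^{u_t}\bar f/\int e^{u_t}\bar f$. These $q_t$ have the stated form, with $b+\log\bar f$ in place of $b$. For every density $g_t$,
\[
\int u_tg_t-\KL(g_t\|\bar f)=\log\int e^{u_t}\bar f-\KL(g_t\|q_t).
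\]
Hence the conjugate of $v$ at $(a,b)$ is $\av{\log\int e^{u_t}\bar f}$, and
\[
v(Af)=\sup_{a,b}\av{\int u_tf_t-\log\int e^{u_t}\bar f}=M(f)-\inf_{a,b}\av{\KL(f_t\|q_t)}.
\]
So $\Delta$ equals the infimum over this subclass of the $q_t$. Together with (\ref{eq:weak}), this proves (\ref{eq:dual}).\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:pc}:} Take $\theta\ne\eta$, $h=F_\eta^{-1}\circ F_\theta$ and $\nu\in\mathcal B$ with $\int\nu=0$. The ideal densities $f_\theta+\varepsilon\nu$ and $f_\eta-\varepsilon h_*\nu$ satisfy (\ref{eq:pc}) with $T=2$. As in Lemma~\ref{lem:pert}, inequality (\ref{eq:sp}) forces
\[
\int[S(F_\theta,x)-S\{F_\eta,h(x)\}]\,\nu(x)\,\ud x=0.
\]
Since $\nu$ is arbitrary, the expression in square brackets is constant in $x$. Fixing $\eta$, we obtain
\begin{equation}
S\{F_\theta,F_\theta^{-1}(p)\}=a(p)+c(\theta).\label{eq:pconly}
\end{equation}
Conversely, (\ref{eq:pconly}) is (\ref{eq:add}) with $b=0$, so it implies (\ref{eq:sp}) under (\ref{eq:pc}) alone.

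For entropy, the left hand side of (\ref{eq:pconly}) is $\log(F_\theta^{-1})'(p)$. The condition then says that the quantile functions are increasing affine images of one another.

For variance, the left hand side is $\{F_\theta^{-1}(p)-m_\theta\}^2$. Its minimum over $p$ is zero, so $c$ is constant. The strictly increasing functions $F_\theta^{-1}-m_\theta$ then have the same absolute value and the same zero, and hence coincide. Conversely, (\ref{eq:pconly}) clearly holds when they coincide.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:mix}:} The model is smooth and has finite entropies. Since $F_\theta(x)$ is strictly decreasing in $\theta$, it is unpinned and no two of its members meet. For $\alpha=1$, it is a location family and Proposition~\ref{prop:ent} applies.

Let $\alpha<1$ and suppose that (\ref{eq:tls}) holds. As $\Lambda$ maps onto $\R$, two members with different scales would meet. Hence $\sigma$ is constant. As $\theta\to\infty$, we have $F_\theta(x)\to(1-\alpha)F_u(x)\in(0,1)$ for every $x$. So $\mu(\theta)$ has a finite limit $\mu_\infty$, and
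\[
(1-\alpha)F_u(x)=\Psi[\{\Lambda(x)-\mu_\infty\}/\sigma].
\]
Letting $x\to\infty$ gives $1-\alpha=1$, a contradiction.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:boe}:} Put $k=2/(\sigma_1+\sigma_2)$ and $y=x-\mu$. The distribution function is $k\sigma_1/2+k\sigma_i\{\Phi(y/\sigma_i)-1/2\}$. Its two pieces differ by $y^3$ times a smooth function, so it is jointly $C^2$. On any open ball of parameters, the model is thus smooth. It is also identifiable, and it is unpinned because $\partial_\mu F=-f$. Corollary~\ref{cor:three} gives the first assertion.

For the bound, consider one forecast. By symmetry, assume that $\sigma_1\le\sigma_2$, so that $k\sigma_1\le1\le k\sigma_2$. Put $j=f\circ F^{-1}$ and $j_0=\Phi'\circ\Phi^{-1}$. Then
\[
j(p)=\begin{cases}k\,j_0\{p/(k\sigma_1)\},&p\le k\sigma_1/2,\\ k\,j_0\{(1-p)/(k\sigma_2)\},&p\ge k\sigma_1/2.\end{cases}
\]
The function $j_0$ is concave, is symmetric about $1/2$ and vanishes at $0$. Hence it increases on $(0,1/2]$, and $j_0(sp)\ge sj_0(p)$ for $0<s\le1$. We claim that
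\begin{equation}
\sigma_1j\le j_0\le\sigma_2j.\label{eq:j}
\end{equation}
For $p\le k\sigma_1/2$, concavity gives $j_0(p)\ge\sigma_1j(p)$, and monotonicity gives $j(p)\ge kj_0(p)\ge j_0(p)/\sigma_2$. For $p\ge k\sigma_1/2$, concavity and symmetry give $j(p)\ge j_0(p)/\sigma_2$. It remains to check the first inequality of (\ref{eq:j}) in this second range. If $p\ge1/2$, then $j(p)\le kj_0(p)\le j_0(p)/\sigma_1$. If $k\sigma_1/2\le p\le1/2$, then
\[
j_0(p)\ge j_0(k\sigma_1/2)\ge k\sigma_1j_0(1/2)\ge\sigma_1j(p).
\]
This proves (\ref{eq:j}).

Let $U$ be uniform on $(0,1)$ and put $W=\log\{j_0(U)/j(U)\}$, which lies in $[\log\sigma_1,\log\sigma_2]$. The function $q(x)=j_0\{F(x)\}/\mathbb E[e^W]$ is a density of the form in Proposition~\ref{prop:dual}, with $a=\log j_0$ and $b=0$. By the lemma of \cite{hoe}, a centred variable confined to an interval of length $l$ has $\log\mathbb E[\exp(\cdot)]\le l^2/8$. Therefore
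\[
\KL(f\|q)=\log\mathbb E[e^W]-\mathbb E[W]\le\tfrac18\log^2(\sigma_2/\sigma_1).
\]
The same $a$ serves for every forecast, so (\ref{eq:weak}) completes the proof.\qed

\end{document}
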